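\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{{\mathcal U}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title[Light cone edges are nonexpansive]{A short proof that light cone edges are nonexpansive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The orbits of an endomorphism of a one dimensional shift form a two
dimensional shift, its spacetime. Cyr, Franks, and Kra showed that both
edges of the asymptotic light cone of the endomorphism are nonexpansive
in the spacetime, each on a specified side. We give a short,
self-contained proof of this theorem in full generality. If an edge were
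expansive on that side, then a single finite set of steps would carry a
perturbation across the edge at a linear rate, which the definition of
the edge forbids.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\Sigma^\Z$ be an infinite shift over a finite alphabet, and
let $\phi\colon X\to X$ be a continuous surjection commuting with the
shift map. Stacking the points of a $\phi$-orbit in rows produces a
coloring of $\Z^2$, and these colorings make up the spacetime of $\phi$.
If two of them agree on a horizontal half line, then they agree on a half
line in every later row. The endpoint of the half line on which agreement
is guaranteed moves with an asymptotic velocity, denoted $\alpha^+$ for
right half lines and $\alpha^-$ for left ones. The two lines with these
velocities bound the asymptotic light cone of $\phi$. For cellular
automata, such cones appear in the work of Milnor~\cite{milnor}, and
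closely related velocities are the Lyapunov exponents of
Shereshevsky~\cite{sher} and Tisseur~\cite{tisseur}.

Cyr, Franks, and Kra~\cite[Theorem~4.4]{CFK} proved that these two lines
are nonexpansive in the sense of Boyle and Lind~\cite{BL}, and they
identified the side on which expansiveness fails. Their proof constructs
two colorings that agree on a half plane as limits of translates of other
pairs. It has two cases, according to whether the moving endpoint stays
within bounded distance of its asymptotic line. Most of the work is in
the unbounded case~\cite[Lemma~4.3]{CFK}, where the translations are found
by two successive extremal choices and controlled by a piecewise linear
majorant. Nasu~\cite[Theorem~11.8(3)]{nasu} reaches the corresponding
conclusion in another language, with $-p_L$ and $p_R$ in place of
$\alpha^+$ and $\alpha^-$. He combines his theory of one-sided resolving
endomorphisms with a description of components of one-sided expansive
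directions.

We give a proof that needs neither the case distinction and its
constructions nor the theory of resolving maps (see
Theorem~\ref{thm:main} for the statement). If an edge were expansive on
the side in question, a finite set lying strictly on one side of it would
determine the symbol at the origin. From any site that a perturbation can
reach, we could then step to another such site, gaining a fixed amount on
the edge while changing the time by a bounded amount. The steps may go
forward or backward in time. We therefore start late enough that $k$
steps cannot lead to a negative time. After $k$ steps the gain is linear
in $k$ and the time is $O(k)$, contradicting the definition of the edge.

The tools are standard. Coding arguments for expansive subspaces come
from~\cite{BL}. Translating a finite set that determines one further site
is a device used in~\cite{CK} and in~\cite[Proposition~2.9]{CFK}, there in
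order to establish expansiveness. Related compactness arguments produce
nonexpansive half spaces and horoballs in~\cite{BL,DMP}. Our contribution
is the $k$ step argument in \S\ref{sec:lightcone}.
Sections~\ref{sec:background} and~\ref{sec:spacetime} give the
definitions, record one consequence of compactness, and verify that
$\alpha^\pm$ are real numbers. The only results used without proof are
the Curtis-Hedlund-Lyndon Theorem and Fekete's Lemma.

\section{Background}\label{sec:background}

\subsection{Shifts and their endomorphisms}
Let $\Sigma$ be a finite set, give $\Sigma^\Z$ the product topology, and
define $\sigma$ by $(\sigma x)[i]=x[i+1]$. A {\em shift} is a closed set
$X\subset\Sigma^\Z$ with $\sigma X=X$. We write $P_X(n)$ for the number of
words of length $n$ occurring in points of $X$. A map $\phi$ from $X$ onto
$X$ is an {\em endomorphism} if it is continuous and commutes with
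$\sigma$.

{\bf Standing assumption}: $X$ is an infinite shift and $\phi$ is an
endomorphism of $X$.

The Curtis-Hedlund-Lyndon Theorem~\cite{H} provides an integer $R\ge0$
such that $\phi(x)[i]$ depends only on the restriction of $x$ to
$[i-R,i+R]$. We fix such an $R$.

\subsection{Coding in two dimensions}
A {\em $\Z^2$-subshift} is a closed, translation invariant set
$Y\subset\Sigma^{\Z^2}$, and its elements are called {\em colorings}.

\begin{defn}
A set $A\subset\Z^2$ {\em codes} a point $p\in\Z^2$ if any two colorings
in $Y$ that agree on $A$ also agree at $p$. It codes a set
$B\subset\R^2$ if it codes every point of $B\cap\Z^2$.
\end{defn}

Coding is transitive, and it is preserved when $A$ and $B$ are translated
by the same integer vector.

\begin{lemma}\label{lem:finite}
If $A$ codes $p$, then so does some finite subset of $A$.
\end{lemma}

\begin{proof}
The compact set $\{(\eta,\nu)\in Y^2\colon\eta(p)\ne\nu(p)\}$ is covered
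by the open sets $\{(\eta,\nu)\in Y^2\colon\eta(a)\ne\nu(a)\}$ with
$a\in A$. Take a finite subcover.
\end{proof}

\subsection{One-sided expansiveness}
We only need lines that are not horizontal. Let $L$ be the line
$u=\alpha v$ in the $u,v$-plane, oriented by the vector $(\alpha,1)$. With
the conventions of~\cite{CFK}, its positive and negative sides are
\[
H^+(L)=\{(u,v)\colon u<\alpha v\},\qquad
H^-(L)=\{(u,v)\colon u>\alpha v\}.
\]
Let $L(r)$ be the set of points of $\Z^2$ within distance $r$ of $L$.

\begin{defn}
The oriented line $L$ is {\em positively expansive} if $L(r)$ codes
$H^+(L)$ for some $r>0$. Replacing $H^+(L)$ by $H^-(L)$ defines
{\em negatively expansive}, and replacing it by $\Z^2$ defines
{\em expansive}.
\end{defn}

In particular, a line that lacks either one-sided property is
nonexpansive.

\section{The spacetime and its light cone}\label{sec:spacetime}

The definitions in this section are those of~\cite[\S3]{CFK}, phrased in
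terms of two dimensional coding.

\subsection{The spacetime}
\begin{defn}
The {\em spacetime} $\U$ of $\phi$ consists of all
$\eta\in\Sigma^{\Z^2}$ whose rows $\eta_j=\eta(\cdot,j)$ lie in $X$ and
satisfy $\eta_{j+1}=\phi(\eta_j)$ for every $j\in\Z$.
\end{defn}

This is a $\Z^2$-subshift, and from now on coding refers to $\U$. Since
$\phi$ is onto, any point of $X$ can be placed in any given row of a
coloring in $\U$.

\begin{defn}
Let $Q=\{(i,0)\in\Z^2\colon i\ge0\}$. For $n\ge0$, set
\begin{align*}
W^+(n)&=\inf\{w\in\Z\colon Q\text{ codes }Q+(w,n)\},\\
W^-(n)&=\sup\{w\in\Z\colon -Q\text{ codes }{-Q}+(w,n)\}.
\end{align*}
\end{defn}

Thus $[W^+(n),\infty)$ is the longest right half line on which
$\phi^n(x)$ and $\phi^n(y)$ must agree when $x,y\in X$ agree on
$[0,\infty)$.

\begin{remark}\label{rem:mirror}
Reversing every sequence turns $X$ and $\phi$ into another infinite shift
and endomorphism, whose spacetime is the image of $\U$ under the
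reflection $(i,j)\mapsto(-i,j)$. This replaces $W^+$ by $-W^-$. The
reflection takes the line $u=\alpha v$ to the line $u=-\alpha v$ and
exchanges positive and negative sides. Hence each statement below about
$W^-$ and $\alpha^-$ follows from its counterpart about $W^+$ and
$\alpha^+$.
\end{remark}

\subsection{The edges of the cone}
The next lemma serves only to show that the edges exist. Its word count
goes back to Morse and Hedlund~\cite{MH}, and is used for the same
purpose, together with subadditivity, in~\cite[\S3]{CFK}.

\begin{lemma}\label{lem:limit}
For all $n\ge0$ we have $|W^\pm(n)|\le Rn$, and the limits
\[
\alpha^\pm=\lim_{n\to\infty}\frac{W^\pm(n)}{n}
\]
exist in $[-R,R]$.
\end{lemma}

\begin{proof}
Put $s=Rn$. The segment $[-s,s]\times\{0\}$ codes $(0,n)$, so
$W^+(n)\le s$.

Suppose that $W^+(n)<-s$. Then $Q$ codes $(-s-1,n)$, and by
Lemma~\ref{lem:finite} so does $[0,\ell]\times\{0\}$ for some $\ell\ge0$.
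Let $N=\ell+2s$. Sliding these two segments inside $[0,N]\times\{0\}$, we
see that the latter codes the sites of row $n$ with first coordinate in
\[
[-s-1,s-1]\cup[s,N-s].
\]
These are $N+2$ consecutive sites, and every word of $X$ of that length
can occur there. Thus $P_X(N+2)\le P_X(N+1)$, so each word of length $N+1$
has exactly one extension by a symbol on the right and exactly one on the
left. Each $x\in X$ is then determined by its restriction to $[0,N]$,
which is impossible as $X$ is infinite. Hence $W^+(n)\ge-s$.

Finally, $Q$ codes $Q+(W^+(m),m)$, which codes
$Q+(W^+(m)+W^+(n),m+n)$. Therefore $W^+(m+n)\le W^+(m)+W^+(n)$. Fekete's
Lemma~\cite{Fek} states that $a_n/n\to\inf_{m\ge1}a_m/m$ for every
subadditive real sequence $(a_n)$, and so the limit exists.
\end{proof}

\begin{defn}
The lines $u=\alpha^+v$ and $u=\alpha^-v$ are the {\em edges of the
asymptotic light cone} of $\phi$.
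\end{defn}

\section{Nonexpansiveness of the edges}\label{sec:lightcone}

\begin{thm}[{Cyr, Franks, and Kra~\cite[Theorem~4.4]{CFK}}]\label{thm:main}
Let $\phi$ be an endomorphism of an infinite shift. In the spacetime of
$\phi$:
\begin{enumerate}
\item\label{it:plus} the line $u=\alpha^+v$, oriented by $(\alpha^+,1)$,
is not positively expansive;
\item the line $u=\alpha^-v$, oriented by $(\alpha^-,1)$, is not
negatively expansive.
\end{enumerate}
\end{thm}

\begin{proof}
By Remark~\ref{rem:mirror} it suffices to prove~\eqref{it:plus}. Let $L$ be
the line $u=\alpha^+v$ and put $h(i,j)=i-\alpha^+j$. Let $D$ be the set of
points of $\Z^2$ that $Q$ does not code. For $n\ge0$, the rightmost point
of $D$ in row $n$ is $e_n=(W^+(n)-1,n)$, and the definition of $\alpha^+$
says that
\begin{equation}\label{eq:sublinear}
h(e_n)=o(n).
\end{equation}

Suppose that $L(r)$ codes $H^+(L)=\{h<0\}$. Choose an integer $t>0$ with
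$|h|<t$ on $L(r)$. Then $L(r)$ codes $(-t,0)$, so the subset $L(r)+(t,0)$
of $\{h>0\}$ codes the origin. By Lemma~\ref{lem:finite},
\begin{equation}\label{eq:F}
\text{some finite set }F\subset\{h>0\}\cap\Z^2\text{ codes the origin.}
\end{equation}
Fix $\varepsilon>0$ and an integer $b\ge1$ such that
$h(i,j)\ge\varepsilon$ and $|j|\le b$ for all $(i,j)\in F$.

If $p\in D$, then $p+F$ meets $D$, for otherwise $Q$ would code $p+F$,
which codes $p$. So from any point of $D$ we can step to another point of
$D$, increasing $h$ by at least $\varepsilon$ and changing the row by at
most $b$.

Given $k\ge1$, take $k$ such steps starting from $e_{kb}$. We arrive at a
point $q\in D$ in some row $n$ with $0\le n\le2kb$. Since $e_n$ is the
rightmost point of $D$ in that row,
\[
h(e_n)\ge h(q)\ge h(e_{kb})+k\varepsilon.
\]
Hence
\[
k\varepsilon\le2\max_{0\le m\le2kb}|h(e_m)|.
\]
By~\eqref{eq:sublinear} the right side is $o(k)$, a contradiction for large
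$k$.
\end{proof}

\begin{remark}
The contradiction was derived from~\eqref{eq:F} alone. By
Lemma~\ref{lem:finite}, the half plane $\{h>0\}\cap\Z^2$ therefore does
not code the origin. That is, there are two colorings in $\U$ that agree
at every $(i,j)$ with $i>\alpha^+j$ and differ at $(0,0)$. By reflection,
the same holds for the half plane $i<\alpha^-j$. So the proof also yields
distinct colorings agreeing on a half plane, which is the form in which
the theorem is established in~\cite{CFK}.
\end{remark}

\end{document}
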